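\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\Af}{\mathbf A_f}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm M}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ee}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
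\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\bM}{\mathbb M}
\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbb E}

\title[Manin relations and the algebra of Eisenstein series]
{The Manin Relations Present the Algebra of Eisenstein--Kronecker Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pa\c{s}ol constructed a $\GL_2(\Q)$-modular symbol from products of
Eisenstein--Kronecker series.  We prove a converse to his theorem: when
all levels are taken together, the cyclic Manin relation generates every
polynomial relation among these series and their first derivatives.
Its weight-two part already presents the algebra, so the ring generated
by the Eisenstein series of weight one is quadratic.  At a fixed level
$N\ge3$ the cyclic relations generate all relations after saturation.
This proves Pa\c{s}ol's conjecture in every level and weight.
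Saturation cannot be omitted at any prime level $p\ge11$.
\end{abstract}

\maketitle

\section{Introduction}

We determine the polynomial relations among Eisenstein--Kronecker series
at torsion points.  Pa\c{s}ol \cite[Theorem~1.1]{P} showed that products
of two such series, projected to the cuspidal quotient, are the values of
a $\GL_2(\Q)$-modular symbol $\Phi$.  The substance of that theorem is a
three-term identity, the cyclic Manin relation.  We show that, apart from
the linear relations among Eisenstein series, all other identities follow
from it.

For $m\ge1$ and $a\in\Q^2/\Z^2$, put
\[
 E_{m,a}(\tau)=\sum_{0\ne v\in a+\Z^2}
 (v_1\tau+v_2)^{-m}|v_1\tau+v_2|^{-s}\Big|_{s=0}.
\]
Let $V_m$ be the complex span of these series.  Let $\cA$ be the
symmetric algebra on two copies of $\bigoplus_mV_m$.  An element
$f\in V_m$ gives generators $x_f$ and $y_f$, of weights $m$ and $m+2$,
and we define a homomorphism to nearly holomorphic forms by
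\[
 \ev(x_f)=f,\qquad
 \ev(y_f)=Df=\frac1{2\pi i}
 \Bigl(\frac{\partial}{\partial\tau}+\frac m{\tau-\bar\tau}\Bigr)f .
\]
Write $e_{m,a}$ for $x_{E_{m,a}}$, and put
$E_a(X)=\sum_{m\ge1}e_{m,a}(-X)^{m-1}$.  A \emph{cyclic sum} is a
coefficient of
\begin{equation}\label{eq:cyclic}
 E_a(X)E_b(Y)+E_b(Y)E_c(Z)+E_c(Z)E_a(X),
\end{equation}
where $a+b+c=0$ and $Z=-X-Y$.  By \cite[Proposition~4.6 and \S7]{P}, a
cyclic sum of weight $k$ has its value in $V_k\oplus DV_{k-2}$.  Exactly
one linear form in the generators has the same value, and we call the
difference a \emph{cyclic relation}.  Let $\cI\subset\cA$ be the ideal
generated by the cyclic relations.

Write $M_k$, $S_k$, $\cE_k$ for the holomorphic modular forms, cusp forms
and Eisenstein series of weight $k$ on all congruence subgroups.
Khuri-Makdisi \cite[Theorems~3.5 and 5.1]{KM} proved that $V_1=\cE_1$
generates the ring
\[
 \cR=\C\oplus\cE_1\oplus\bigoplus_{k\ge2}M_k .
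\]

\begin{theorem}\label{thm:main}
The kernel of $\ev$ is $\cI$.  Moreover, let $B'$ be the quotient of
$\Sym(V_1\oplus V_2)$ by the cyclic relations of weight two.  Then both
maps
\[
 B'\longrightarrow\cA/\cI\xrightarrow{\ \ev\ }\cR[E_{2,0}]
\]
are isomorphisms.  In particular, the kernel of $\Sym(V_1)\to\cR$ is
generated by quadrics.
\end{theorem}

The relations of weight two consist of the formula expressing $E_{1,a}^2$
as an Eisenstein series and the Frobenius--Stickelberger identity
\[
 (E_{1,a}+E_{1,b}+E_{1,c})^2=E_{2,a}+E_{2,b}+E_{2,c}-3E_{2,0}
\]
for nonzero $a,b,c$ with sum zero.  The central step of the proof
identifies the kernel of $\Phi$ in the two lowest weights.  Let $\cQ_2$
and $\cQ_3$ be the quotients of $\Sym^2V_1$ and $V_1\otimes V_2$ by the
linear span of the cyclic sums.

\begin{theorem}\label{thm:kernel}
For $k=2,3$, multiplication followed by holomorphic projection induces an
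isomorphism $\cQ_k\to M_k/\cE_k$.
\end{theorem}

After a partial Fourier transform, the functional equation of the
Eisenstein series carries the Manin relations to a second, commuting set
of Manin relations.  Thus $\Phi$ extends to a modular symbol in two
variables, equivariant for the split orthogonal group $O(2,2)(\Q)$.
A Hecke operator of negative determinant kills its Eisenstein part, and
multiplicity one controls its cuspidal part.  To deduce
Theorem~\ref{thm:main} we remove products of three series by means of the
cohomology of $\GL_3$, and we treat the weights $k\ge4$ by Koszul
cohomology on a cofinal family of modular curves.

A relation of level $N$ may require cyclic relations of higher level.
Put $L_N=N^{-1}\Z^2/\Z^2$, and define $V_{N,m}$, $\cA_N$ and $\cI_N$ by
allowing only parameters in $L_N$.  These are the objects of
\cite[\S7]{P}.  Let $\mathfrak m_N\subset\cA_N$ be the ideal generated by
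the variables of weight one.

\begin{theorem}\label{thm:level}
\textup{(i)} For every $N\ge3$ there is an integer $r=r(N)$ such that
\[
 \mathfrak m_N^{\,r}\cdot\ker(\ev|_{\cA_N})\subset\cI_N .
\]
\textup{(ii)} For every prime $p\ge11$, the kernel of $\ev|_{\cA_p}$
contains an element of weight two which does not lie in $\cI_p$.
\end{theorem}

Part (i) contains \cite[Conjecture~7.4]{P}, which concerns quadratic
relations and lets $r$ depend on the relation.  Part (ii) answers
negatively the question of ordinary ideal generation, which is left open
there.  We do not obtain a bound for $r$ independent of $N$.

The analogy with the Manin relations was found by Borisov and Gunnells
\cite{BG1,BG2}.  Khuri-Makdisi and Raji explain it by periods \cite{KMR},
and Branchereau by a theta lift \cite{Br} related to that of Bergeron,
Charollois, and Garc\'ia \cite{BCG}.  The earlier results on completeness
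that we know are of two kinds.  At level one, all linear relations among
products of two Eisenstein series are known \cite{HST},
\cite[Theorem~7.2]{P}, and Bachmann and van Ittersum have recently made
the proof elementary \cite{BvI}.  At prime level, the weight-two
relations cut out $X_1(p)$ \cite{BGP} and $X(p)$ \cite[Theorem~7.3]{P} as
schemes.  The last result is the case of prime level and weight two in
Theorem~\ref{thm:level}(i).

Several ideas used below have precedents.  Khuri-Makdisi combines the
three-term identity with the Fourier symmetry in weight one to prove
Hecke stability in weights two and three \cite[\S4]{KM}.  Our
two-variable symbol is a formal version of Shimizu's lift \cite{Sh}, and
it reflects the expression of Fourier coefficients as intersection
numbers in \cite{BG1,Br}.  Symmetric symbols with a three-term relation
are studied through the cohomology of $\GL_n$ by Kontsevich, Pestun, and
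Tschinkel \cite{KPT}.  The comparison of points and tangent spaces in the
appendix follows the plan of \cite{BGP} and \cite[Appendix~A]{P}, with
the Weierstrass cubic in place of their auxiliary curve.

Section~\ref{sec:ideal} describes the cyclic ideal, and
Section~\ref{sec:symbol} constructs the two-variable symbol.
Sections~\ref{sec:three} and \ref{sec:two} treat products of three and of
two series.  Section~\ref{sec:presentation} proves
Theorem~\ref{thm:main}.  The two parts of Theorem~\ref{thm:level} are
proved in Section~\ref{sec:prime} and Appendix~\ref{app:saturation}.

\section{Eisenstein series and the cyclic ideal}\label{sec:ideal}

\subsection{Test functions and linear relations}

For a rational vector space $U$, put $\cS(U)=C_c^\infty(U\otimes\Af)$,
where $\Af$ is the ring of finite adeles.  We also view its elements as
functions on $U$.  Let $\ee$ be the continuous extension to $\Af$ of the
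character $t\mapsto e^{2\pi it}$ of $\Q$.  Replacing the coset $a+\Z^2$
by $\varphi\in\cS(\Q^2)$ defines $E_m(\varphi)\in V_m$, and
$E_m(\varphi(t\,\cdot))=t^mE_m(\varphi)$ for $t\in\Q^\times$.  We have
$V_m=\cE_m$ for $m\ne2$, and $V_2=\cE_2\oplus\C E_{2,0}$; see
\cite[\S2]{P}.  The series $E_{2,0}$ is transcendental over the ring of
holomorphic functions.

The series satisfy
\begin{equation}\label{eq:dist}
 E_{m,-a}=(-1)^mE_{m,a},\qquad
 \sum_{\ell b=a}E_{m,b}=\ell^mE_{m,a}\quad(\ell\text{ prime}).
\end{equation}
For a function $h$ on $L_N$, put
$(Fh)_a=\sum_{b\in L_N}\ee(N(a_1b_2-a_2b_1))h_b$, so that $F^2=N^2$.  The
functional equation in weight one \cite[Proposition~4.3]{KM} says that
the function $a\mapsto E_{1,a}$ satisfies
\begin{equation}\label{eq:Fourier}
 FE_1=-NE_1 .
\end{equation}

\begin{lemma}\label{lem:linear}
All linear relations among the $E_{3,a}$ follow from \eqref{eq:dist}.
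All those among the $E_{1,a}$ follow from \eqref{eq:dist} and
\eqref{eq:Fourier}.
\end{lemma}

\begin{proof}
Fix $N\ge3$, and let $c$ be the number of cusps of $\Gamma(N)$.  Let
$U_m$ be spanned by symbols $[a]$, $a\in L_N$, subject to the relations
\eqref{eq:dist} of level $N$.  Suppose that $a$ has order $N'$ and that
$\ell\mid N/N'$.  The solutions of $\ell b=a$ have order $\ell N'$,
except for one of order $N'$ when $\ell\nmid N'$.  Since $\ell^m$ is not
an eigenvalue of a permutation, descending induction shows that the
symbols of order $N$ span $U_m$.  Hence $\dim U_m\le c=\dim V_{N,3}$.
For $m=1$, the map $[a]\mapsto\overline{E_{1,a}}$ sends the relations
\eqref{eq:Fourier} to the functions $2N\overline{E_{1,a}}$.  These span a
space of dimension $\dim V_{N,1}=c/2$.  The quotient of $U_1$ by
\eqref{eq:Fourier} therefore has dimension at most $c/2$.
\end{proof}

\subsection{The addition formula}

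Fix $N\ge3$, and put $B_N=\cA_N/\cI_N$.  Write $\delta_a=1$ if $a=0$ and
$\delta_a=0$ otherwise, and set
\begin{gather*}
 s_a=e_{1,a},\qquad w_a=e_{2,a}-e_{2,0},\\
 \zeta_a(X)=\delta_aX^{-1}+E_a(X)+e_{2,0}X,\qquad \wp_a=-\zeta_a'.
\end{gather*}
Then $\zeta_{-a}(-X)=-\zeta_a(X)$ and
$\zeta_0=X^{-1}-e_{4,0}X^3-e_{6,0}X^5-\cdots$.

\begin{lemma}\label{lem:addition}
For $a+b+c=0$ in $L_N$ and $X+Y+Z=0$, the identity
\begin{equation}\label{eq:FS}
 \bigl(\zeta_a(X)+\zeta_b(Y)+\zeta_c(Z)\bigr)^2
 =\wp_a(X)+\wp_b(Y)+\wp_c(Z)
\end{equation}
holds in $B_N[[X,Y]][1/XYZ]$.
\end{lemma}

\begin{proof}
The map $\ev$ is injective on linear forms of a given weight.  Hence
$\cI_N$ contains every homogeneous element of $\ker(\ev)$ which is a
combination of cyclic sums plus a linear form.  Taking $b=0$ and $Y=0$ in
\eqref{eq:cyclic} gives $-E_a(X)^2$.  Thus the coefficients of $E_a(X)^2$
and of $(E_a(X)+E_b(Y)+E_c(Z))^2$ are combinations of cyclic sums.  On
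the left of \eqref{eq:FS} the added multiples of $e_{2,0}$ cancel, and in
positive weight the polar terms contribute only linear forms.  Finally,
\eqref{eq:FS} holds after applying $\ev$, by
\cite[Theorem~3.3 and Proposition~3.8]{P}.
\end{proof}

\begin{lemma}\label{lem:even}
Let $u$ be an even function from $L_N\setminus\{0\}$ to a complex vector
space.  If $u_a+u_b+u_{a+b}=0$ whenever $a,b,a+b\ne0$, then $u=0$.
\end{lemma}

\begin{proof}
Summation over $b$ gives $(N^2-4)u_a=-2\sum_bu_b$.  So $u$ is constant,
and then $3u=0$.
\end{proof}

\begin{lemma}\label{lem:generation}
Let $A_N\subset B_N$ be the subalgebra generated by the $s_a$.  It
contains the coefficients of every $\zeta_a$, and $B_N=A_N[e_{2,0}]$.
\end{lemma}

\begin{proof}
Use \eqref{eq:FS} with $a,b,c\ne0$, and work modulo $A_N$, by induction
on the weight $k$.  The left side of \eqref{eq:FS} is then zero in weight
$k$.  For $k=2$, Lemma~\ref{lem:even} gives $w_a\equiv0$.  For $k\ge3$
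we get
\[
 e_{k,a}X^{k-2}+e_{k,b}Y^{k-2}+e_{k,c}Z^{k-2}\equiv0 .
\]
If $k\ge4$, the three powers are linearly independent.  If $k=3$, then
$e_{3,a}\equiv e_{3,b}\equiv e_{3,-a}=-e_{3,a}$ for $b\ne0,\pm a$.  In
both cases $e_{k,a}\equiv0$, and \eqref{eq:dist} gives $e_{k,0}\equiv0$.
By \cite[Propositions~3.6 and 3.10]{P}, the coefficient of $X^m$ in
$E_a(X)^2$ evaluates to a nonzero multiple of $DE_{m,a}$ plus an
Eisenstein series.  The corresponding cyclic relations eliminate the
generators $y_f$.
\end{proof}

\section{A modular symbol in two variables}\label{sec:symbol}

In this section $k\in\{2,3\}$ and $n=k-2$.  As in \cite{P}, put
$\Delta_0=\operatorname{Div}^0(\mathbf P^1(\Q))$ and
\[
 D_\infty=[\infty]-[0],\qquad
 S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
 R=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}.
\]
We write $z=\begin{psmallmatrix}z_1&z_2\\z_3&z_4\end{psmallmatrix}$ for
the variable in $\Mat_2$, and $z^*$ for its adjugate.

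\subsection{The partial Fourier transform}

Let $f(u,v)$ be a test function on $\Q^2$ times a homogeneous polynomial
of degree $j\le1$.  There is a unique $\Theta(f)\in V_{j+1}$ whose
nonconstant Fourier terms are
\[
 \sum_{uv>0}\sgn(u)f(u,v)e^{2\pi iuv\tau}.
\]
Indeed, put $\hat\varphi(u,v)=\int_{\Af}\varphi(u,t)\ee(tv)\,dt$.  The
Lipschitz formula gives
\[
 E_1(\varphi)=-2\pi i\,\Theta(\hat\varphi),\qquad
 E_2(\varphi)=(2\pi i)^2\,\Theta(v\hat\varphi),
\]
and the displayed sum is symmetric in $u$ and $v$.  Uniqueness holds
because a form of positive weight is determined by its nonconstant terms.
It implies that, for $t\in\Q^\times$,
\begin{equation}\label{eq:Theta}
 \Theta(f(v,u))=\Theta(f),\qquad \Theta(f(tu,v/t))=\sgn(t)\Theta(f).
\end{equation}
Define a linear surjection $\nu$ onto $\cQ_k$, on the products of test
functions on $\Mat_2(\Q)$ with homogeneous polynomials of degree $n$, by
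\[
 \nu\bigl(f_1(z_1,z_4)f_2(z_2,-z_3)\bigr)=x_{\Theta(f_1)}\,x_{\Theta(f_2)} .
\]
For $\varphi\in\cS(\Mat_2(\Q))$, transform the second row:
\[
 \hat\varphi(z)=\int_{\Af^2}
 \varphi\begin{pmatrix}z_1&z_2\\t_1&t_2\end{pmatrix}
 \ee(t_1z_4-t_2z_3)\,dt_1dt_2 .
\]
This commutes with right translation by $\SL_2(\Af)$.  If $\varphi$ is
the product of functions $\varphi_1,\varphi_2$ of the two columns, then
in $\cQ_k[X,Y]$
\begin{equation}\label{eq:mu}
 \sum_{i+j=n}x_{E_{i+1}(\varphi_1)}x_{E_{j+1}(\varphi_2)}(-X)^i(-Y)^j
 =(2\pi i)^k\,\nu\bigl((z_4X-z_3Y)^n\hat\varphi\bigr).
\end{equation}
The left side maps to the weight-$k$ part of $\Phi(D_\infty)(\varphi)$.

Put $\Delta=\Delta_0\otimes\Sym^n\C^2$.  Set $p_{w,w'}=ww'$ if $n=0$, and
$p_{w,w'}(z)=\det(w,zw')$ if $n=1$.

\begin{proposition}[The two-variable symbol]\label{prop:Psi}
There is a trilinear map
$\Psi:\Delta\times\Delta\times\cS(\Mat_2(\Q))\to\cQ_k$ with
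$\Psi(D_\infty\otimes w,D_\infty\otimes w',\phi)=\nu(p_{w,w'}\phi)$ such
that, for $g,g'\in\GL_2(\Q)$ of the same determinant $d$,
\begin{align}
 \Psi(gx,g'y,\phi)&=\sgn(d)\,d^n\,\Psi\bigl(x,y,\phi(gzg'^{-1})\bigr),
 \label{eq:equiv}\\
 \Psi(y,x,\phi)&=(-1)^{n+1}\Psi\bigl(x,y,\phi(z^*)\bigr).\label{eq:swap}
\end{align}
\end{proposition}

\begin{proof}
From \eqref{eq:Theta} we obtain
\begin{gather*}
 \nu(f(gzg'^{-1}))=\sgn(d)\,\nu(f)\qquad(g,g'\text{ diagonal}),\\
 \nu(f(zS))=\nu(f(Sz))=\nu(f(z^*))=-\nu(f).
\end{gather*}
The form $z_4X-z_3Y$ is invariant when $z$ and $(X,Y)$ are multiplied on
the right by the same element of $\SL_2$.  By \eqref{eq:mu}, the
vanishing of the cyclic sums in $\cQ_k$ therefore says that
\begin{equation}\label{eq:R}
 \nu\bigl(f(z)+f(zR)+f(zR^2)\bigr)=0
\end{equation}
whenever the polynomial factor of $f$ involves only the second row.
Replacing $f(z)$ by $f(Sz)$ exchanges the rows, so \eqref{eq:R} holds for
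all $f$.

For $D=gD_\infty$ and $D'=g'D_\infty$, put
$\nu_{D,D'}(f)=\sgn(d)\nu(f(gzg'^{-1}))$.  By the first identity this
does not depend on the choice of $g$ and $g'$.  The pairs $(g,g')$ act
transitively on the configurations formed by an ordered pair and an
ordered triple of distinct cusps.  Hence the relations for $S$ and $R$
show that $\nu_{D,D'}$ extends additively to $D'\in\Delta_0$.  Since
$\nu_{D',D}(f)=-\nu_{D,D'}(f(z^*))$, it also extends additively in $D$.
Put $\Psi(D\otimes w,D'\otimes w',\phi)=\nu_{D,D'}(p_{w,w'}\phi)$.  The
two formulas follow from $p_{gw,g'w'}(gzg'^{-1})=d^np_{w,w'}(z)$ and
$p_{w',w}(z^*)=(-1)^np_{w,w'}(z)$.
\end{proof}

\subsection{Vanishing on Eisenstein classes}

Say that $\phi$ has level $N\ge3$ if it is invariant on both sides under
the principal congruence subgroup $K(N)\subset\GL_2(\widehat\Z)$.  Then
$\Psi(\cdot,\cdot,\phi)$ is a bilinear map on the space
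$\bM_N=\Delta_{\Gamma(N)}$ of modular symbols of weight $k$.  Let
$\bS_N\subset\bM_N$ be the kernel of the boundary map.

Choose an odd prime $\ell\equiv-1\pmod N$.  The integral matrices
$g\equiv1\pmod N$ of determinant $-\ell$ form $\ell+1$ cosets
$\Gamma(N)g$.  Let $T=\sum g$ be the resulting operator on $\bM_N$.

The boundary space is spanned by symbols $[v]$, where $v$ is a primitive
vector modulo $N$ and $[-v]=(-1)^n[v]$.  For $n=1$, the cusp $\Q v$
tensored with $w$ is $\det(v,w)[v]$.  Among the vectors $gv$, there are
$\ell$ which are primitive and congruent to $v$.  The remaining one is
$\ell v'$ with $v'\equiv-v$.  Thus $T$ acts on the boundary by the scalar
\[
 \theta=1+(-1)^n\ell^{n+1}.
\]
On $\bS_N$, the operator $T$ is the Hecke operator at $\ell$ followed by
complex conjugation.  By Deligne's bound its eigenvalues there have
modulus at most $2\ell^{(n+1)/2}<|\theta|$.  Hence
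$\bM_N=\bS_N\oplus\bE_N$, where $\bE_N=\ker(T-\theta)$, and $T+\theta$ is
invertible.

\begin{proposition}\label{prop:Eis}
If $\phi$ has level $N$, then $\Psi(x,y,\phi)=0$ whenever $x$ or $y$ lies
in $\bE_N$.
\end{proposition}

\begin{proof}
A function on $\Mat_2(\Q_\ell)$ which is invariant on both sides under
$\GL_2(\Z_\ell)$ is invariant under $z\mapsto z^*$, by the theory of
elementary divisors.  If $\phi'$ is such a function, then so is
$\sum_g\phi'(gz)$, and hence $\sum_g\phi'(gz)=\sum_g\phi'(zg^*)$.  The
same equality holds for every $\phi'$ of level $N$, because $g$ and $g^*$
lie in $K(N)$ away from $\ell$.  Apply it to $\phi'=\sum_g\phi(gz)$ and
put $d=-\ell$.  This gives
\[
 \sum_{g,g'}\phi(gzg'^{-1})=\sum_{g,g'}\phi(d^{-1}gg'z).
\]
The matrix $d^{-1}gg'$ lies in $\SL_2(\Q)$ and acts on $\Delta$ as
$d^{-n}gg'$.  Since $d<0$, formula \eqref{eq:equiv} yields
\[
 \Psi(Tx,Ty,\phi)=-\Psi(T^2x,y,\phi).
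\]
For $x\in\bE_N$ this reads $\theta\,\Psi(x,(T+\theta)y,\phi)=0$, so
$\Psi(x,\cdot,\phi)=0$.  The other case follows from \eqref{eq:swap}.
\end{proof}

\section{Products of three series}\label{sec:three}

We show that the cyclic relations reduce a product of three series of
weight one to products of two series.  The obstruction lies in the
cohomology of the five-dimensional spaces
\[
 Y_K=\GL_3(\Q)\backslash
 \bigl(\GL_3(\mathbf R)/\mathbf R^\times O(3)\times\GL_3(\Af)/K\bigr),
\]
where $K$ is a small compact open subgroup.  The next lemma is
essentially due to Lee and Schwermer \cite{LSch}.  We include the argument
because the parity of the characters matters.  Satake parameters are
taken in the unitary normalization.

\begin{lemma}\label{lem:GL3}
Every system of Hecke eigenvalues in $H^3(Y_K,\C)$ or in $H^2_c(Y_K,\C)$
has one of the following properties.
\begin{enumerate}
\item[(a)] It belongs to a cuspidal representation whose central
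character is an even Dirichlet character.
\item[(b)] For almost all $\ell$, no Satake parameter has modulus one.
\item[(c)] Its Satake parameters are
$\chi_1(\ell)\ell,\ \chi_2(\ell),\ \chi_3(\ell)\ell^{-1}$, where the
$\chi_i$ are even Dirichlet characters.
\end{enumerate}
\end{lemma}

\begin{proof}
By Poincar\'e duality it suffices to treat $H^3$.  We use the description
of inner and boundary cohomology in \cite[Chapters~3--4]{HR}.  Inner
classes come from the discrete spectrum, which consists of cuspidal
representations and characters \cite{MW}.  The characters contribute only
in degrees $0$ and $5$.  So an inner class satisfies (a).

The Borel--Serre boundary is the union of two closed faces
$\partial_{P_1}$ and $\partial_{P_2}$, which meet in $\partial_B$.  The
cohomology of $\partial_P$ is induced from $H^*(Y_M,H^*(\mathfrak n_P))$,
where $M$ is the Levi quotient.  Let $\alpha,\beta$ be the simple roots.
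Then $H^2(\partial_B)$ has two summands, belonging to the weights
$-2\alpha-\beta$ and $-\alpha-2\beta$ of $H^2(\mathfrak n_B)$.  Each is,
for one of the $P_i$, the target of the restriction of
$H^1(Y_M,H^1(\mathfrak n_{P_i}))$ to the cusps of $Y_M$.  This
restriction is surjective: $H^1(\mathfrak n_{P_i})$ is the standard
representation of $\SL_2$, so its $H^2_c$ vanishes.  By Mayer--Vietoris,
the degree-three cohomology of the boundary embeds in the sum of the two
modules induced from $H^1(Y_M,\det\mathfrak n_{P_i}^\vee)$.

The cuspidal part of the latter space comes from cusp forms of weight
two.  It gives parameters of moduli
$\ell^{\pm1/2},\ell^{\pm1/2},\ell^{\mp1}$, as in (b).  The rest embeds in
$H^3(\partial_B)$, whose coefficient is the character $t_1^{-2}t_3^2$ of
the diagonal torus.  This character is positive on the real points, which
gives (c).
\end{proof}

\begin{proposition}\label{prop:triple}
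The space $\Sym^3V_1$ is spanned by the products of elements of $V_1$
with cyclic sums of weight two.
\end{proposition}

\begin{proof}
Suppose that a nonzero functional kills these products.  Applying $E_1$
to each column, regard it as a functional $\lambda$ on
$\cS=\cS(\Mat_{2\times3}(\Q))$.  Let $\chi$ be the odd character modulo
$4$, viewed as a character of $\Af^\times/\Q_{>0}$.  Let $\GL_3(\Af)$ act
by
\[
 (g\varphi)(z)=\chi(\det g)\,|\det g|\,\varphi(zg).
\]
For rational $g$ the scalar factor is $(\det g)^{-1}$.  Thus $\lambda$ is
invariant under the rational diagonal torus, alternating under
permutations, and killed by $1+R+R^2$ acting on the first two columns.

The Steinberg module $\St$ of $\GL_3(\Q)$ is generated by alternating
symbols $[p_1,p_2,p_3]$ of points of $\mathbf P^2(\Q)$.  The relations say
that collinear triples and boundaries of quadruples vanish \cite{LSz}.
Quadruples containing three collinear points suffice, since a general
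quadruple can be coned off from $p_0p_1\cap p_2p_3$.  Their nontrivial
boundaries are the translates of the relation $1+R+R^2$.  So $\lambda$
extends to a $\GL_3(\Q)$-invariant pairing $\St\otimes\cS\to\C$.  By
\cite{BS},
\[
 H^2_c(Y_K,\C)=\Hom_{\GL_3(\Q)}\bigl(\St,C^\infty(\GL_3(\Af)/K)\bigr).
\]
We obtain a nonzero equivariant map $\cS\to\varinjlim_KH^2_c(Y_K,\C)$.

Choose $\varphi$ with nonzero image.  For almost all $\ell$, its factor
at $\ell$ is the characteristic function of $\Z_\ell^3\times\Z_\ell^3$.
The $i$th elementary Hecke operator $T_i$ sends this function to
$(\chi(\ell)\ell)^i\sum_L\mathbf 1_{L\times L}$, where $L$ runs over the
lattices of index $\ell^i$ in $\Z_\ell^3$ which contain $\ell\Z_\ell^3$.
Two vectors cannot span $\mathbf F_\ell^3$, so M\"obius inversion on
subspaces gives
\[
 \sum_{i=0}^3(-1)^i\ell^{i(i-1)/2}(\chi(\ell)\ell)^{-i}\,T_i\varphi=0 .
\]
On an eigenvector, the polynomial $\sum_i(-1)^i\ell^{i(i-1)/2}T_iX^i$
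equals $\prod_j(1-\ell\alpha_jX)$, where the $\alpha_j$ are the Satake
parameters or their inverses.  Hence $H^2_c(Y_K,\C)$ contains a system of
eigenvalues which has $\chi(\ell)$ as a Satake parameter for almost all
$\ell$.

This excludes (b).  It excludes (c) because $\chi$ is odd.  In case (a),
twisting by $\chi$ gives a cuspidal $\Pi$ with odd central character
$\omega$ and parameters $\{1,\alpha_\ell,\omega(\ell)/\alpha_\ell\}$.
The isobaric sums $\Pi\boxplus\omega$ and
$(\Pi^\vee\otimes\omega)\boxplus1$ then agree at almost all places.  By
the theorem of Jacquet and Shalika \cite{JS} they have the same cuspidal
summands.  So $\omega=1$, which is a contradiction.
\end{proof}

\section{Products of two series}\label{sec:two}

We keep the notation of Section~\ref{sec:symbol}.  We decompose $\cQ_k$
according to twist classes of newforms and prove that each summand is
irreducible.

\subsection{Twist classes}

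Put $G=\GL_2(\Af)$.  Let $G^1\subset G^+\subset G^\pm$ be the subgroups
on which the determinant lies in $\{1\}$, $\Q_{>0}$ and $\Q^\times$, and
put $\iota=\diag(-1,1)$.  Let $\pi$ run over the finite parts of the
cuspidal representations generated by newforms of weight $k$, normalized
so that a scalar $d\in\Q^\times$ acts by $d^n$.  A \emph{class} is an
orbit under twisting by Dirichlet characters.

Each $\pi$ is admissible for $G^1$ and unitary up to a twist, so it is
semisimple on $G^+$ and on $G^\pm$.  Since $G/G^+=\widehat\Z^\times$,
Frobenius reciprocity gives
\[
 \Hom_{G^+}(\pi,\pi')=\bigoplus_\chi\Hom_G(\pi,\pi'\otimes\chi).
\]
The same formula holds for $G^\pm$ with $\chi$ even.  If $\pi$ has a
nontrivial self-twist, then it has exactly one, and that character is odd
\cite{Ri}.  We then say that $\pi$ is CM.  It follows that $\pi|_{G^\pm}$
is irreducible, and that different classes have no common constituent on
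$G^+$.  If $\pi$ is not CM, then $\pi|_{G^+}$ is irreducible and
$\pi\otimes\sgn\det\not\simeq\pi$ on $G^\pm$.  If $\pi$ is CM, then
$\pi|_{G^+}$ has two constituents, which are exchanged by $\iota$.

Put $\bM=C_c^\infty(G^1)\otimes_{\SL_2(\Q)}\Delta$.  The group $G^1$ acts
by left translation, and $g\in\GL_2(\Q)$ acts by
$h\otimes x\mapsto ghg^{-1}\otimes gx$.  This defines an action of
$G^\pm$.  Let $1_N$ be the idempotent of $K(N)\cap G^1$.  By strong
approximation, $x\mapsto1_N\otimes x$ identifies $\bM_N$ with $1_N\bM$.
The union $\bS$ of the $\bS_N$ is a submodule.  Its induction to $G$ is
one eigenspace of complex conjugation in the cuspidal homology of the
tower of modular curves.  By the Eichler--Shimura isomorphism and
multiplicity one, that eigenspace is $\bigoplus\pi$.  Hence
$\bS=\bigoplus_c\bS[c]$, with one summand for each class, and for
$\pi\in c$
\begin{equation}\label{eq:Sc}
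 \bS[c]\simeq
 \begin{cases}
 \pi&\text{if $\pi$ is CM},\\
 \pi\oplus(\pi\otimes\sgn\det)&\text{otherwise.}
 \end{cases}
\end{equation}

Extend $\Psi$ by $\Psi(x,h\otimes y,\phi)=\Psi(x,y,\phi*h)$, which is
well defined by \eqref{eq:equiv}.  Let $\cQ[c]$ be the span of the values
$\Psi(x,\eta,\phi)$ with $\eta\in\bS[c]$.  By
Proposition~\ref{prop:Eis}, these subspaces span $\cQ_k$.

For $h\in\GL_2^+(\Q)$, the substitution
$\varphi\mapsto\varphi(h^{-1}\cdot)$ acts on $E_m(\varphi)$ as the slash
operator of $h^t$, up to a power of $\det h$.  By density, $G^+$ acts on
$V_m$.  It also acts on $\cQ_k$, because left and right translations on
$\Mat_2$ commute.  Twist this action by a power of the determinant so
that $d\in\Q_{>0}$ acts by $d^n$.  With the same normalization on
$M_k/\cE_k\simeq S_k$, the map $\cQ_k\to S_k$ is equivariant, and $S_k$
has a constituent from every class.

\begin{lemma}\label{lem:isotypic}
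For $\pi\in c$, the $G^+$-module $\cQ[c]$ is a quotient of a direct sum
of copies of $\pi$.  In particular, it is semisimple, and
$\cQ_k=\bigoplus_c\cQ[c]$.
\end{lemma}

\begin{proof}
Put $x_0=D_\infty\otimes\binom10^{n}$.  Its translates by $\SL_2(\Q)$
span $\Delta$.  So $\cQ[c]$ is the image of
\[
 j:\bS[c]\otimes\cS(\Mat_2(\Q))\to\cQ_k,\qquad
 j(\eta\otimes\varphi)=\Psi(x_0,\eta,\hat\varphi).
\]
By \eqref{eq:mu}, $j$ is equivariant, up to the normalizing twist, for
left translation of $\varphi$ by $G^+$.  Let $g\in\GL_2(\Q)$ have
determinant $d$, and put $t=\diag(1,d)$.  Then $tx_0=x_0$, and the
transform of $\varphi(zg)$ is $\sgn(d)\,d\,\hat\varphi(t^{-1}zg)$.  Hence
\eqref{eq:equiv} gives
\[
 j\bigl(g\eta\otimes\varphi(zg)\bigr)=(\det g)^{n+1}j(\eta\otimes\varphi).
\]
This also holds for $g\in G^1$, and therefore on $G^\pm$.  Decompose the
corresponding $G^\pm$-coinvariants under the compact abelian group
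$G/G^\pm$.  We find that $j$ factors through a direct sum of spaces
$(\sigma\otimes\cS(\Mat_2(\Q)))_G$.  Here
$\sigma=\pi_0\otimes|\det|^{1+n/2}$, and $\pi_0$ is the unitary
normalization of a member of $c$.

We bound the local coinvariants by the rank filtration, as is usual for
the theta correspondence of general linear groups; compare \cite{FSX}.
The zero matrix contributes nothing, since $\sigma_\ell$ is irreducible
of infinite dimension.  Under right translation, the set of matrices of
rank one is $\mathbf P^1(\Q_\ell)\times(\Q_\ell^2\setminus\{0\})$.  A
nonzero invariant functional on
$\sigma_\ell\otimes C_c^\infty(\Q_\ell^2\setminus\{0\})$ would embed
$\sigma_\ell\otimes|\det|^{-1}$ in $C^\infty(\Q_\ell^2\setminus\{0\})$.
Evaluation at $(0,1)$ would then give a quotient of the Jacquet module of
$\pi_{0,\ell}$ on which $\diag(a,1)$ acts by $|a|^{-n/2}$.  There is no
such quotient, because the functions in the Kirillov model of a unitary
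generic representation tend to zero at $0$.

The local coinvariants are therefore a quotient of those of
$\sigma_\ell\otimes C_c^\infty(\GL_2(\Q_\ell))$, which form a copy of
$\sigma_\ell$ under left translation.  Taking the restricted tensor
product, we see that $(\sigma\otimes\cS(\Mat_2(\Q)))_G$ is $\sigma$ or
zero.
\end{proof}

\subsection{Whittaker functionals}

\begin{proposition}\label{prop:length}
Each $G^+$-module $\cQ[c]$ is irreducible or zero.
\end{proposition}

\begin{proof}
For $t=\pm1$, let $\cW_t$ be the space of functionals on $\cQ[c]$ which
transform by $\ee(tb)$ under $\tau\mapsto\tau+b$ for all $b\in\Q$.
Extend them by zero to the other summands.  The representation $\pi$ is
generic, and $\iota$ exchanges the two signs.  By
Lemma~\ref{lem:isotypic}, the length of $\cQ[c]$ is at most $\dim\cW_1$
if $\pi$ is not CM, and at most $\dim\cW_1+\dim\cW_{-1}$ if it is.

Put $\Psi_1=\Psi$ and
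$\Psi_{-1}(x,y,\phi)=\Psi(\iota x,y,\phi(\iota z))$.  Both satisfy
\eqref{eq:equiv}.  Apply \eqref{eq:swap} and then \eqref{eq:equiv} with
$g=g'=\iota$.  Since $\iota^*=-\iota$, we get
\[
 \Psi_{-1}(y,x,\phi)=\Psi(\iota x,y,\phi(z^*\iota))
 =(-1)^n\Psi_{-1}(x,y,\phi(z^*)).
\]
Thus $\Psi_{-1}$ satisfies \eqref{eq:swap} with the opposite sign.

Under $\nu$, the translation $\tau\mapsto\tau+b$ is multiplication by
$\ee(b\det z)$.  For $\lambda\in\cW_t$, the distribution
$\lambda\Psi_t(x,y,\cdot)$ is therefore supported on $G^1$, and it
depends only on the restriction of a test function to $G^1$.  With
$\check h(g)=h(g^{-1})$, define a bilinear form on $\bM$ by
\[
 \beta_\lambda(h\otimes x,h'\otimes y)=\lambda\Psi_t(x,y,\check h*h').
\]
By \eqref{eq:equiv}, an element of $G^\pm$ of determinant $d$ multiplies
$\beta_\lambda$ by $\sgn(d)d^n$.  The form is symmetric for one value of
$t$ and alternating for the other.  It vanishes when either argument lies
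in a summand $\bS[c']$ with $c'\ne c$.  If $\phi$ has level $N$, then
\[
 \lambda\Psi_t(x,y,\phi)=\beta_\lambda(1_N\otimes x,\phi|_{G^1}\otimes y),
\]
and Proposition~\ref{prop:Eis} allows us to take $x,y\in\bS_N$.  Hence
$\lambda$ is determined by the restriction of $\beta_\lambda$ to
$\bS[c]$.

If $\pi$ is CM, then $\bS[c]$ is irreducible, so the forms with the given
multiplier make up a space of dimension at most one.  As the two
symmetry types are different, $\dim\cW_1+\dim\cW_{-1}\le1$.

Suppose that $\pi$ is not CM.  The contragredient of $\pi$ is its twist
by the inverse of its central character.  So each summand in
\eqref{eq:Sc} carries a nonzero form with multiplier $d^n$, and hence
none with multiplier $\sgn(d)d^n$.  Both summands are thus isotropic for
$\beta_\lambda$.  A form of a given symmetry type is then determined by a
pairing of the first summand with the second, which is unique up to a
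scalar.  So $\dim\cW_1\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
The map $\cQ_k\to S_k$ is surjective by Khuri-Makdisi's theorem, combined
for $k=3$ with Proposition~\ref{prop:triple}.  Every class occurs in
$S_k$, and different classes have no common constituent.  So the map is
nonzero on each $\cQ[c]$.  By Proposition~\ref{prop:length} it is
injective on each summand, and hence on their direct sum.
\end{proof}

\section{The presentation}\label{sec:presentation}

\subsection{Weights two and three}

We first show that the cyclic relations of weight three impose no new
condition on $B'$.

\begin{proposition}\label{prop:low}
The map $\ev$ is injective on $B'$ in weights at most three.
\end{proposition}

\begin{proof}
Let an element of $\Sym^2V_1\oplus V_2$ have value zero.  By
Theorem~\ref{thm:kernel}, it is congruent modulo cyclic relations to a
linear form, and that form must vanish.  This settles weight two.  By
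Proposition~\ref{prop:triple}, $B'_3$ is the image of $V_1\otimes V_2$.
By Theorem~\ref{thm:kernel}, an element of $V_1\otimes V_2$ with value
zero is a combination of cyclic sums.  So it suffices to find a linear
map $V_3\oplus DV_1\to B'_3$ which sends $\ev(C)$ to $C$ for every cyclic
sum $C$.

Put $\lambda_{ab}=s_a+s_b-s_{a+b}$ and
$\kappa(a,b)=\lambda_{ab}(w_a-w_b)$.  Let $a+b+c+d=0$, where no term and
no sum of two terms is zero, and put $\Sigma=s_a+s_b+s_c+s_d$.  Then
\[
 \Sigma(2\lambda_{ab}-\Sigma)=\lambda_{ab}^2-\lambda_{cd}^2
 =w_a+w_b-w_c-w_d .
\]
Exchanging $b$ and $c$ and subtracting gives
$w_b-w_c=\Sigma(\lambda_{ab}-\lambda_{ac})$.  It follows that
$\kappa(a,b)+\kappa(b,c)+\kappa(c,a)=0$.  The group $\Q^2/\Z^2$ is
infinite, so comparison with a generic point shows that
$\kappa(a,c)-\kappa(b,c)$ is independent of $c\ne0,-a,-b$.  Consequently
there is a unique odd function $p:\Q^2/\Z^2\to B'_3$ with
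\begin{equation}\label{eq:p}
 \lambda_{ab}(w_a-w_b)=p_a-p_b\qquad(a,b,a+b\ne0).
\end{equation}
Put $u_a=s_ae_{2,a}-p_a$.  The linear terms of \eqref{eq:FS} and of
\cite[Proposition~3.10]{P} give $\ev(p_a)=E_{3,a}$ and
$\ev(u_a)=4\pi^2DE_{1,a}$.  By \eqref{eq:p}, the part of
\eqref{eq:cyclic} of degree one is
\begin{multline}\label{eq:C3}
 u_aX+u_bY+u_cZ\\
 +\delta_ap_b(Y-Z)+\delta_bp_c(Z-X)+\delta_cp_a(X-Y).
\end{multline}
It remains to check that $p$ and $u$ satisfy the relations of
Lemma~\ref{lem:linear}, in weights three and one respectively.

Summing the degree-one part of \eqref{eq:cyclic} over the $\ell^4$ pairs
$(a',b')$ with $(\ell a',\ell b')=(a,b)$ multiplies it by $\ell^3$.  Take
$a,b,c\ne0$ in \eqref{eq:C3}.  Then the odd function
$\sum_{\ell a'=a}u_{a'}-\ell u_a$ has the same value at $a$ and $b$, so it
is zero.  Taking next $b=0$ and $c\ne0$ gives
$\sum_{\ell c'=c}p_{c'}=\ell^3p_c$.

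For \eqref{eq:Fourier}, restrict to $L_N$ with $N\ge3$, and write $*$ for
convolution.  Put $M=N^2$, $t=(s^2-w)/2$ and $v=sw-p$.  Since
$u=v+e_{2,0}s$, we must show that $Fv=-Nv$.  For $a\ne0$ and $c=-a-b$,
the relations of weight two read
\begin{equation}\label{eq:wt2}
 s_as_b+s_bs_c+s_cs_a+t_a+t_b+t_c=-(\delta_b+\delta_c)w_a .
\end{equation}
From $Fs=-Ns$ we get $s*s=F(s^2)$, and evaluation at $0$ gives
$\sum s_b^2=0$.  Also $\sum w_b=0$ by \eqref{eq:dist}.  Summing
\eqref{eq:wt2} over $b$ therefore gives
\[
 F(w+2t)=s*s=-Mt-2w .
\]
Together with its transform, this implies $Ft=-w$ and $Fw=-Mt$.  Summing
\eqref{eq:p} over $b$ gives $s*w=-Mv-3p$.  Transforming $s*w$ and $s*t$,
we obtain
\[
 NM\,st=-MFv-3Fp,\qquad N\,s*t=Fv+Fp .
\]
Finally, multiply \eqref{eq:wt2} by $s_b$ and sum over $b$.  The result is
$-s*w-3\,s*t+s\,(s*s)=sw$, that is,
\[
 (M-3)v=3\,s*t+M\,st=-(M-3)N^{-1}Fv .\qedhere
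\]
\end{proof}

\subsection{Higher weights}

The obstruction in weight four comes from cusp forms of weight one.  We
pass to curves on which these forms are rare.  The use of Hermite's
theorem in the following count is as in \cite{GV}.

\begin{lemma}\label{lem:count}
Fix $N>1$.  As $m\to\infty$,
\[
 \dim S_1(\Gamma_1(N^m))=o\bigl(\dim\cE_1(\Gamma_1(N^m))\bigr).
\]
\end{lemma}

\begin{proof}
Let $N$ have $t$ distinct prime factors.  Implied constants may depend on
$N$.  For $N^m\ge5$, the dimension of the Eisenstein space is
$\frac14\sum_{d\mid N^m}\varphi(d)\varphi(N^m/d)\gg m^tN^m$.  A newform of
level $d$ contributes $\sigma_0(N^m/d)$ to the cuspidal dimension.  By
\cite{DS} it is determined by an irreducible two-dimensional Artin
representation of conductor $d$.

By Hermite's theorem, the representations of projective type $A_4$, $S_4$
or $A_5$ which are unramified outside $N$ are twists $\rho\otimes\chi$ of
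finitely many $\rho$.  The local conductor exponent of $\rho\otimes\chi$
is twice that of $\chi$ once the latter is large.  So these forms
contribute $O(m^tN^{m/2})$.

The others are induced from finitely many quadratic fields.  In each
field some prime dividing $N$ ramifies, so there are $O(m^{t-1})$ ideals
of any given norm $d\mid N^m$.  Each is the conductor of $O(d)$
characters of finite order.  These forms contribute
\[
 O\Bigl(m^{t-1}\sum_{d\mid N^m}d\,\sigma_0(N^m/d)\Bigr)
 =O(m^{t-1}N^m).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:Koszul}
For $q\ge3$ the Koszul sequence
\[
 \textstyle\bigwedge^2V_1\otimes M_{q-1}\longrightarrow
 V_1\otimes M_q\longrightarrow M_{q+1}
\]
is exact.
\end{proposition}

\begin{proof}
An element of the kernel has level $\Gamma(N)$ for some $N$ divisible by
$3$.  After the substitution $\tau\mapsto N\tau$, it has level
$\Gamma=\Gamma_1(N^m)$ for every $m\ge2$.  Put $V=\cE_1(\Gamma)$ and
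$h=\dim V$.  By Lemma~\ref{lem:count} we may assume that
$\dim S_1(\Gamma)\le h-3$.  The rest is a case of Green's vanishing
theorem \cite{Gr}, and we give the argument.

Let $\omega$ be the bundle of weight-one forms on $X_1(N^m)$.  The space
$V$ generates $\omega$, because it contains $f(3\tau)$ for every $f$ in
the base-point-free pencil $M_1(\Gamma(3))$.  Let $\cK$ be the kernel of
$V\otimes\mathcal O\to\omega$.  For each $i$ there is an exact sequence
\[
 \textstyle0\to\bigwedge^i\cK\to\bigwedge^iV\otimes\mathcal O\to
 \bigwedge^{i-1}\cK\otimes\omega\to0 .
\]
By the case $i=2$, it suffices to prove
$H^1(\bigwedge^2\cK\otimes\omega^{q-1})=0$.  The dual space is
$\Hom(\bigwedge^2\cK\otimes\omega,\Omega^1\otimes\omega^{2-q})$.  By the
case $i=3$, an element of it is determined by a linear map
$\psi:\bigwedge^3V\to S_{4-q}(\Gamma)$, and $\psi(f\wedge f'\wedge f'')$
vanishes at the common zeros of $f,f',f''$.

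For $q\ge4$ the target of $\psi$ is zero.  For $q=3$, choose $h$ general
points of the curve.  They impose independent conditions on $V$, and no
nonzero element of $S_1(\Gamma)$ vanishes at $h-3$ of them.  Any three
elements of the dual basis of $V$ vanish at $h-3$ of the points.  Hence
$\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A'\subset B'$ be the subalgebra generated by the $s_a$.  By
Lemma~\ref{lem:even} it contains the $w_a$, so $B'=A'[e_{2,0}]$.  The map
$A'\to\cR$ is surjective, and by Proposition~\ref{prop:low} it is
bijective in weights at most three.  Suppose that it is bijective in
weights at most $q$, where $q\ge3$.  Since $A'$ is commutative,
$A'_{q+1}$ is a quotient of the cokernel of
$\bigwedge^2V_1\otimes M_{q-1}\to V_1\otimes M_q$.  By
Proposition~\ref{prop:Koszul} it embeds in $M_{q+1}$.  Hence
$A'\simeq\cR$.

As $E_{2,0}$ is transcendental over $\cR$, it follows that
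$B'\simeq\cR[E_{2,0}]$.  The map $B'\to\cA/\cI$ is surjective by
Lemma~\ref{lem:generation}, so both maps in the theorem are isomorphisms.
The relations defining $B'$ involve only $V_1$ and $\cE_2$.  Eliminating
the generators in $\cE_2$ gives a presentation of $\cR$ by quadrics in
$V_1$.
\end{proof}

\section{Additional relations at prime level}\label{sec:prime}

Proposition~\ref{prop:Eis} used test functions of level divisible by an
auxiliary prime.  We now show that its conclusion does not follow from
the cyclic relations of level $p$ alone.

\begin{proof}[Proof of Theorem~\ref{thm:level}\textup{(ii)}]
The substitution $\tau\mapsto p\tau$ identifies $V_{p,1}$ with the span
of the $\Theta(f)$, where $f$ is a function on $\Z^2/p\Z^2$.  The odd
symmetric functions on this group form a space of dimension
$(p^2-1)/4=\dim V_{p,1}$, so they are the dual of $V_{p,1}$.  By
\eqref{eq:mu}, a functional on $\Sym^2V_{p,1}$ which kills the cyclic
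sums of level $p$ is then a function $\lambda$ on $\Mat_2(\mathbf F_p)$
which is odd and symmetric in the pair $(z_1,z_4)$ and satisfies
\begin{equation}\label{eq:Manin-p}
 \lambda(z)+\lambda(zS)=\lambda(z)+\lambda(zR)+\lambda(zR^2)=0 .
\end{equation}

The curve $X_1(p)$ has positive genus.  Choose a nonzero harmonic
one-form on it which changes sign under $\tau\mapsto-\bar\tau$.  Let
$v(c,d)$ be its period over $\gamma D_\infty$, where $\gamma\in\SL_2(\Z)$
has bottom row $(c,d)$ modulo $p$.  The function $v$ is nonzero,
symmetric, and odd in each variable.  Put $\lambda(z)=0$ if $\det z\ne1$,
and otherwise
\[
 \lambda(z)=\bigl(v(z_1,z_3)-v(z_2,z_4)\bigr)
 +\bigl(v(z_3,z_4)-v(z_1,z_2)\bigr).
\]
This function is odd and symmetric in $(z_1,z_4)$.  Identify
$z\in\SL_2(\mathbf F_p)$ with $zD_\infty\in\bM_p$.  The first bracket is
the boundary map followed by the function $v$ on the cusps of $X(p)$.
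The second is the period of a harmonic form on $X(p)$.  So both satisfy
\eqref{eq:Manin-p}.  The second bracket vanishes on $\bE_p$, because
$\theta$ is not an eigenvalue of $T$ on harmonic forms.  The first does
not, because $v$ is nonconstant and $\bE_p$ maps onto the cuspidal
divisors of degree zero.  Thus $\lambda$ is nonzero on $\bE_p$.

Suppose that $\cI_p$ contains every relation of weight two.  Then
$\lambda$ factors through a subspace of $M_2/\cE_2$, and so extends to a
functional $\tilde\lambda$ on $\cQ_2$.  Let $\phi$ be the characteristic
function of $1+p\Mat_2(\Z)$.  For $\gamma\in\SL_2(\Z)$ we have
$\tilde\lambda\Psi(D_\infty,\gamma D_\infty,\phi)=\lambda(\gamma)$.  By
Proposition~\ref{prop:Eis}, $\lambda$ vanishes on $\bE_p$.  This is a
contradiction.
\end{proof}

\appendix
\section{Saturation at arbitrary level}\label{app:saturation}

We prove Theorem~\ref{thm:level}(i), using only Section~\ref{sec:ideal}.
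Let $U\subset\operatorname{Spec}A_N$ be the open subscheme on which some
$s_a$ is nonzero.  We show that the complex points of $U$ come from the
modular curve, and that its tangent spaces have dimension at most two.

\subsection{The Weierstrass cubic}

Let $\Bbbk$ be $\C$ or $\C[\varepsilon]/(\varepsilon^2)$, and specialize
by a homomorphism $A_N\to\Bbbk$.  Put $g_2=60e_{4,0}$, $g_3=140e_{6,0}$,
and $\Lambda=\zeta_a(X)+\zeta_b(Y)+\zeta_c(Z)$.  For $b=0$, writing
$\wp=\wp_a(X)$, we have
\[
 \Lambda=\frac1Y+\wp Y+\frac{\wp'}2Y^2
 +\Bigl(\frac{\wp''}6-e_{4,0}\Bigr)Y^3+\frac{\wp'''}{24}Y^4
 +\Bigl(\frac{\wp^{(4)}}{120}-e_{6,0}\Bigr)Y^5+\cdots .
\]
The coefficients of $Y^2$ and $Y^4$ in \eqref{eq:FS} give
\begin{equation}\label{eq:ODE}
 \wp_a''=6\wp_a^2-g_2/2,\qquad \wp_a'^{\,2}=4\wp_a^3-g_2\wp_a-g_3 .
\end{equation}
Let $E$ be the cubic $y^2=4x^3-g_2x-g_3$, and let $E^0$ be its smooth
locus.  Then $P_a(X)=(\wp_a(X),\wp_a'(X))$ is a formal integral curve of
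the invariant vector field on $E$.  Its initial point $P_a$ is the origin
exactly when $a=0$.  Put $H=\{a\in L_N:P_a\in E^0(\Bbbk)\}$.  For
$a\in H$ we have $P_a(X)=P_a+P_0(X)$, and $P_0(X)$ is the formal
exponential.  For $a\notin H$, the reduction of $P_a(X)$ to $\C$ is
constant and equal to the singular point.

\begin{lemma}\label{lem:rigid}
The set $H$ is a subgroup, and $a\mapsto P_a$ is an injective
homomorphism on it.  This homomorphism, together with $g_2$ and $g_3$,
determines the solution $(\zeta_a)_{a\in H}$ of \eqref{eq:FS}.  In
particular, a first-order deformation which fixes $g_2$ and $g_3$ fixes
every $\zeta_a$ with $a\in H$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:FS} along the plane $X+Y+Z=0$ gives
\[
 \wp_a'(X)+2\Lambda\wp_a(X)=\wp_b'(Y)+2\Lambda\wp_b(Y)
 =\wp_c'(Z)+2\Lambda\wp_c(Z).
\]
Let $a,b\in H$.  Then $\wp_a(X)-\wp_b(Y)$ is invertible in the total ring
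of fractions of $\Bbbk[[X,Y]]$, and the chord through $P_a(X)$ and
$P_b(Y)$ has slope $-2\Lambda$.  By \eqref{eq:FS}, its third intersection
with $E$ is $P_c(Z)$.  Hence $c\in H$ and $P_a+P_b+P_c=0$.

The points $P_a$ determine the series $\wp_a$ and the slopes.  So two
solutions with the same data differ by constants which are additive in
$a\in H$.  These vanish because $H$ is finite.  The last assertion
follows because the $N$-torsion of $E^0$ is \'etale.
\end{proof}

\subsection{Complex points}

Take a complex point of $U$.  We first show that
\begin{equation}\label{eq:point}
 s_a=\alpha E_{1,ga}(\tau)\qquad(a\in L_N)
\end{equation}
for some $\alpha\in\C^\times$, some $g\in\GL_2(\Z/N\Z)$, and some $\tau$
in the upper half-plane or equal to $i\infty$.  If $E$ is smooth, then
$H=L_N$, and \eqref{eq:point} follows from uniformization and
Lemma~\ref{lem:rigid}.  If $g_2=g_3=0$, then $E^0=\mathbf G_a$ and $H=0$.
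In that case \eqref{eq:FS} makes $s$ additive, hence zero, which is
excluded on $U$.

Suppose that $E$ is nodal.  After scaling, $\zeta_0(X)=\coth X-X/3$, and
the node has abscissa $1/3$.  By Lemma~\ref{lem:rigid} there is an
injective character $\eta$ of $H$ such that
\begin{equation}\label{eq:cusp}
 \zeta_b(X)=\frac{\eta(b)e^{2X}+1}{\eta(b)e^{2X}-1}-\frac X3\quad(b\in H),
 \qquad \zeta_a(X)=s_a-\frac X3\quad(a\notin H).
\end{equation}
For $a\notin H$ and $b\in H$, equation \eqref{eq:FS} gives $s_{a+b}=s_a$.
For $a,b,a+b\notin H$ it gives $s_a+s_b-s_{a+b}=\pm1$; compare
\cite[Lemma~4.2]{BGP}.  Thus $a\mapsto-e^{\pi is_a}$, extended by $1$ on
$H$, is a character of $L_N/H$, and these $s_a$ are real.  If $s_a\ge1$
for some $a\notin H$, then induction gives $s_{ja}\ge1$ for all nonzero
multiples $ja$ in $L_N/H$.  This contradicts $s_{-a}=-s_a$.  So
$|s_a|<1$, and the character is injective.

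Both $H$ and $L_N/H$ are now cyclic, so both have order $N$.  There is an
isomorphism $\rho:L_N/H\to\Z/N\Z$ such that
\begin{equation}\label{eq:B1}
 s_a=1-2\rho(a)/N,\qquad 0<\rho(a)<N\qquad(a\notin H).
\end{equation}
The group $\GL_2(\Z/N\Z)$ is transitive on the triples $(H,\eta,\rho)$,
and the constant terms at $i\infty$ give one of them.  This proves
\eqref{eq:point}.

Put $d=\det g$.  Both $s$ and $E_1$ satisfy \eqref{eq:Fourier}, so
\eqref{eq:point} implies $s_{da}=s_a$.  In the nodal case,
\eqref{eq:B1} gives $d=1$.  In the smooth case, Lemma~\ref{lem:even}
applied to $w_{da}-w_a$ gives $P_{da}=\pm P_a$.  So $d=\pm1$, and $d=-1$
would force $s=0$.  Thus $g$ lifts to $\SL_2(\Z)$.  By the transformation
law of the Eisenstein series, every complex point of $U$ factors through
$\ev(A_N)$.

\subsection{Tangent spaces}

If $E$ is smooth, then Lemma~\ref{lem:rigid} shows that a tangent vector
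is determined by the variations of $g_2$ and $g_3$.  The tangent space
therefore has dimension at most two.

At the point \eqref{eq:cusp}, it suffices to show that the tangent
vectors fixing $g_2$ form a space of dimension at most one.  Let
$u_a\in\C[[X]]$ be the variation of $\zeta_a$.  Then
\begin{equation}\label{eq:tangent}
 2\Lambda\bigl(u_a(X)+u_b(Y)+u_c(Z)\bigr)+u_a'(X)+u_b'(Y)+u_c'(Z)=0 .
\end{equation}
For $a\notin H$, equation \eqref{eq:ODE} gives $u_a'''=4u_a'$.  By parity,
\[
 u_a(X)=\beta_a+p_ae^{2X}-p_{-a}e^{-2X},\qquad \beta_{-a}=-\beta_a .
\]

Take $a\notin H$ and $b\in H$ in \eqref{eq:tangent}, so that
$\Lambda=(\eta(b)e^{2Y}+1)/(\eta(b)e^{2Y}-1)$.  The coefficient of
$e^{2X}$ gives $p_{a+b}=\eta(b)p_a$.  The terms independent of $X$ give
\[
 2\Lambda\bigl(\beta_a-\beta_{a+b}+u_b(Y)\bigr)+u_b'(Y)=0 .
\]
For $b=0$ this says that $u_0(Y)\sinh^2Y$ is constant, so $u_0=0$.  Hence
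$g_3$ is fixed.  Lemma~\ref{lem:rigid} gives $u_b=0$ for all $b\in H$,
and then $\beta_{a+b}=\beta_a$.

Next take $a,b,c\notin H$, so that $\Lambda=\pm1$.  Then
\eqref{eq:tangent} gives $\beta_a+\beta_b+\beta_c=0$ and
$(\Lambda+1)p_a=0$.  So $\beta$ is additive on $L_N/H$, and it vanishes.
If $\rho(a)\le N-2$, choose $b$ with $\rho(b)=1$.  By \eqref{eq:B1} we
have $\Lambda=1$, and hence $p_a=0$.  Thus $p$ is supported on one coset
of $H$, where a single value determines it.  This proves the bound.

\begin{proof}[Proof of Theorem~\ref{thm:level}\textup{(i)}]
Let $K$ be the kernel of $\ev$ on the finitely generated algebra $A_N$.
The quotient $A_N/K$ is a domain of dimension at least two, because it
contains the algebraically independent forms $g_2$ and $g_3$.  Every
closed point of $U$ lies on its spectrum, and the embedding dimension of
$U$ there is at most two.  So the local rings of $U$ at closed points are
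regular of dimension two, and $K$ vanishes in each of them.  Since $K$ is
finitely generated, $\mathfrak m_N^{\,r}K=0$ in $B_N$ for some $r$.
Finally, $B_N=A_N[e_{2,0}]$, and $E_{2,0}$ is transcendental over
$A_N/K$.  The kernel of $\ev$ on $B_N$ is therefore $KB_N$, and it is
killed by $\mathfrak m_N^{\,r}$.
\end{proof}

\end{document}
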